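\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{On the Cameron--Praeger conjecture: the affine case and 6-designs with two block orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{\underline{ABSTRACT}}\end{center}

Cameron and Praeger conjectured in 1993 that the blocks of a non-trivial $6$-design never form a single orbit under a group of automorphisms. We prove that two orbits are enough: for infinitely many $d$ there is a simple non-trivial $6$-design on $2^d$ points whose blocks form two orbits of $\AGL(d,2)$. So the conjecture, if true, is best possible. We also show that its affine case is a problem of arithmetic alone. For large $d$ and $6<k\le 2^{d-1}$, a block-transitive $6$-$(2^d,k,\lambda)$ design of affine type exists for some $\lambda$ if and only if $2^d-3$ divides $\binom k4$ and $(2^d-3)(2^d-5)$ divides $15\binom k6$. The proofs combine a local limit theorem for affine configurations with a cyclotomic construction.

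\section{Introduction}

A $t$-$(v,k,\lambda)$ \emph{design} $\mathcal D=(\mathcal P,\mathcal B)$ consists of a set $\mathcal P$ of $v$ points and a set $\mathcal B$ of $k$-subsets, the \emph{blocks}, such that any $t$ points lie together in exactly $\lambda$ blocks. In particular, blocks are never repeated. The design is \emph{non-trivial} if some $k$-subset is not a block. A group of permutations of $\mathcal P$ preserving $\mathcal B$ is \emph{block-transitive} if it has one orbit on $\mathcal B$.

Cameron and Praeger \cite{CP} proved that a non-trivial block-transitive $t$-design has $t\le7$, and conjectured that $t\le5$. They reduced the case $t=6$ to two families of groups: the affine groups over $\GF(2)$ and the two-dimensional projective groups.

Later progress has required a restriction on the parameters. Huber \cite{Huber} settled the case $\lambda=1$ apart from certain projective groups, and Wang, Huang and Liu \cite{WHL} have now removed these exceptions. The introduction of \cite{WHL} describes further results, for bounded $k$ and for $\lambda=2$ with $k\mid v$. On the constructive side, Alltop \cite{Alltop} characterised the orbits of $\AGL(d,2)$ that are $5$-designs and found one on $256$ points. Bierbrauer \cite{Bier} obtained $7$-designs invariant under $\AGL(d,2)$, but these have repeated blocks.

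This leaves two questions. What prevents an orbit from being a $6$-design when $k$ and $\lambda$ are unrestricted? And how few block orbits can a $6$-design have? Our main theorems answer the first question for the large affine groups, and the second to within one orbit.

\begin{theorem}\label{main1}
There is a constant $d_0$ with the following property. Let $d\ge d_0$, $v=2^d$ and $6<k\le v/2$. A non-trivial $6$-$(v,k,\lambda)$ design with a block-transitive group contained in $\AGL(d,2)$ exists for some $\lambda$ if and only if
\begin{equation}\label{div}
v-3\ \Big|\ \binom k4\qquad\text{and}\qquad (v-3)(v-5)\ \Big|\ 15\binom k6 .
\end{equation}
\end{theorem}

\begin{theorem}\label{main2}
For infinitely many $d$ there is a non-trivial $6$-design on $2^d$ points whose block set is the union of two orbits of $\AGL(d,2)$.
\end{theorem}

The assumption $k\le v/2$ costs nothing, since we may take complements of blocks. The necessity of \eqref{div} is a count of the kind made in \cite{Alltop,CP}, and the first condition appears in \cite[Proposition 3.6]{CP}. The new point is sufficiency: any solution of \eqref{div} with $d\ge d_0$ would refute the conjecture. Every proof of the conjecture must therefore prove that this Diophantine system has no large solutions. By Theorem \ref{main2}, the least number of block orbits of a non-trivial $6$-design is $1$ or $2$, and the conjecture says exactly that it is $2$. We know of no earlier $6$-design with two block orbits.

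We do not settle the conjecture itself. We cannot decide whether \eqref{div} has a solution, and we do not treat the projective groups. We have not computed $d_0$, and the designs of Theorem \ref{main2} are enormous.

Both theorems rest on a local limit theorem. Its proof follows the decoupling method of Berkowitz \cite{Berk} and of Sah and Sawhney \cite{SS}. Local limit theorems were used to prove the existence of designs by Kuperberg, Lovett and Peled \cite{KLP}, and of graphs with prescribed subgraph counts by Sah, Sawhney and Zhu \cite{SSZ}. The trades in Section \ref{sec4} are finite differences like those of Graver and Jurkat \cite{GJ}.

\section{Preliminaries}

Throughout, $V=\GF(2)^d$, $v=2^d$ and $G=\AGL(d,2)$, with $d$ large. We write $\ee(x)=\exp(2\pi\sqrt{-1}\,x)$, and $[\,\cdot\,]$ for the indicator of a statement. The \emph{rank} of a subset of $V$ is the size of a maximal affinely independent subset, called a \emph{basis}. A \emph{configuration} is a subset of one of the following types.
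\begin{center}
\begin{tabular}{c|l|c|c}
\hline
type $i$ & description & size $j_i$ & rank $\rho_i$\\
\hline
0 & a point & 1 & 1\\
1 & four points with sum $0$ (a plane) & 4 & 3\\
2 & six points with sum $0$ & 6 & 5\\
3 & three disjoint pairs with the same difference & 6 & 4\\
\hline
\end{tabular}
\end{center}
A configuration of type 3 determines its common difference and contains exactly three planes. The symmetry group of each configuration is transitive on its points. Averaging over bases therefore gives:

\medskip
\noindent$(*)$ \emph{If the points of a configuration of type $i$ have non-negative weights, then a heaviest basis carries at least a fraction $\rho_i/j_i\ge2/3$ of the total weight.}
\medskip

Let $\CC_i$ be the set of configurations of type $i$, so that $|\CC_i|\asymp v^{\rho_i}$. For $B\subseteq V$ let $S_i(B)$ be the number of members of $\CC_i$ inside $B$, and put $S(B)=(S_1(B),S_2(B),S_3(B))$. We have
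\[
|\CC_1|=\frac{v(v-1)(v-2)}{24},\quad |\CC_2|=\frac{v(v-1)(v-2)(v-4)(v-8)}{720},\quad |\CC_3|=(v-1)\binom{v/2}3 .
\]
Hence the average of $S(B)$ over all $k$-subsets is
\begin{equation}\label{mean}
E=\left(\frac{\binom k4}{v-3},\ \frac{(v-8)\binom k6}{(v-3)(v-5)},\ \frac{15\binom k6}{(v-3)(v-5)}\right).
\end{equation}

\begin{lemma}\label{crit}
Let $k\ge6$, and let $B_1,\dots,B_n$ be $k$-subsets in distinct $G$-orbits. The union of these orbits is a $6$-design if and only if
\[
\sum_h\frac{S(B_h)-E}{|G_{B_h}|}=0 .
\]
\end{lemma}

\begin{proof}
The orbit of a $6$-set is determined by its zero-sum subsets of even size. These form an even binary code of length $6$ with no word of weight $2$. So there are four orbits: independent sets, sets containing exactly one plane, $\CC_2$ and $\CC_3$. Let $n_O(B)$ count the members of an orbit $O$ inside $B$. For the second orbit it equals $\binom{k-4}2S_1(B)-3S_3(B)$, and the four numbers sum to $\binom k6$. Thus $S(B)$ and $(n_O(B))_O$ are affine functions of each other.

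A member of $O$ lies in $\frac{|G|}{|O|}\sum_h n_O(B_h)/|G_{B_h}|$ blocks. This is independent of $O$ exactly when each weighted mean of $n_O(B_h)$ equals $|O|\binom k6/\binom v6$, which is the average of $n_O$ over all $k$-subsets.
\end{proof}

Fix $k\le v/2$ and put $\delta=k/v$. For any $B\subseteq V$ define
\[
\chi_x=[x\in B]-\delta,\qquad \chi_T=\prod_{x\in T}\chi_x,\qquad X_i(B)=\sum_{C\in\CC_i}\chi_C .
\]
Put $X=(X_1,X_2,X_3)$ and $\sigma_i^2=|\CC_i|(\delta(1-\delta))^{j_i}\asymp v^{\rho_i}\delta^{j_i}$.

\begin{lemma}\label{centre}
There is an affine map $L$ of $\mathbb R^3$, with unitriangular linear part, such that $S(B)=L(X(B))$ for every $k$-subset $B$. The point $\bar x=L^{-1}(E)$ satisfies $\bar x_i=O(v^{-1/2}\sigma_i)$.
\end{lemma}

\begin{proof}
Expand $S_i=\sum_C\prod_{x\in C}(\chi_x+\delta)$. The coefficient of $\chi_T$ depends only on the orbit of $T$. For $|T|\le5$ this orbit is determined by $|T|$ and by whether $T$ contains a plane, which is then unique. On $k$-subsets the elementary symmetric functions $e_j$ of the $\chi_x$ are constant, and $e_1=0$. Since $\chi_x^2=(1-2\delta)\chi_x+\delta(1-\delta)$, the sum over the $5$-sets containing a plane is
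\[
\sum_{C\in\CC_1}\chi_C\sum_{x\notin C}\chi_x=-\sum_{C\in\CC_1}\chi_C\sum_{x\in C}\chi_x=-4(1-2\delta)X_1+\text{const}.
\]
So $S_1-X_1$ is constant, while $S_2-X_2$ and $S_3-X_3$ are affine functions of $X_1$.

The point $\bar x$ is the average of $X$, so $\bar x_i=|\CC_i|e_{j_i}/\binom v{j_i}$. The first power sum of the $\chi_x$ is $0$ and the others are $O(k)$, so $e_j=O(k^{j/2})$ by Newton's identities. Hence $\bar x_i/\sigma_i=O(v^{(\rho_i-j_i)/2})$.
\end{proof}

Next let $F=\GF(q)$ with $q=2^m$, let $\psi(x)=(-1)^{\mathrm{Tr}(x)}$, and let $\ind$ be the discrete logarithm to a fixed primitive element. For $n\mid q-1$ and $c\in\ZZ_n$, the \emph{class} $F_c$ consists of the $x\ne0$ with $\ind x\equiv c\pmod n$. The following facts come from the standard bounds for Gauss and Jacobi sums and from the evaluation of semiprimitive Gauss sums. The last formula follows from the one before it by Fourier inversion.

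\begin{lemma}{\rm\cite[Chapters 2 and 11]{BEW}}\label{gauss}
Let $\xi,x\in F^*$.
\begin{enumerate}[{\rm(1)}]
\item $|\sum_{y\in F_c}\psi(\xi y)|\le\sqrt q$, and $|F_{c'}\cap(F_{c''}+x)|=q/n^2+O(\sqrt q)$.
\item Suppose that $2^j\equiv-1\pmod n$ and $4j\mid m$. Put $s=-\sqrt q$ and $t=(s+1)/n$. Then $\sum_{y\in F_c}\psi(\xi y)=s[\xi\in F_{-c}]-t$, and for $x\in F_c$,
\[
|F_{c'}\cap(F_{c''}+x)|=t^2-t\big([c=c']+[c=c'']+[c'=c'']\big)+s[c=c'=c''].
\]
\end{enumerate}
\end{lemma}

\begin{lemma}{\rm\cite{McC}}\label{mcc}
Let $D$ be a proper subgroup of $F^*$. If $f:F\to F$ satisfies $(f(x)-f(y))/(x-y)\in D$ whenever $x\ne y$, then $f(x)=\gamma x^{2^e}+\gamma'$ for some $\gamma,\gamma'\in F$ and some integer $e\ge0$.
\end{lemma}

\section{The proof of Main Theorem \ref{main1}}\label{sec3}

In Lemmas \ref{mom}--\ref{llt} we assume that $v^{0.37}\le k\le v/2$, and $B$ is a random set containing each point independently with probability $\delta$. All estimates are uniform in $k$. The variable $X_i$ has mean $0$ and variance $\sigma_i^2$, where $\sigma_i\to\infty$ and $\sigma_i\le v^{5/2}$.

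\begin{lemma}\label{mom}
\begin{enumerate}[{\rm(1)}]
\item Let $(Z_x,Z'_x)$, $x\in V$, be independent pairs of real random variables. Suppose that each variable has mean $0$, variance at most $1$ and absolute value at most $v^{0.32}$. If $|a_{C,T}|\le1$, then each fixed moment of
\[
v^{-\rho_i/2}\sum_{C\in\CC_i}\sum_{T\subseteq C}a_{C,T}\prod_{x\in T}Z_x\prod_{x\in C\setminus T}Z'_x
\]
is $O(1)$.
\item The vector $(X_i/\sigma_i)_{0\le i\le3}$ converges in distribution to a vector of four independent standard normal variables.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand a product of $J$ sums as in (1), of any types. A tuple $(C_1,\dots,C_J)$ contributes only if each point $x$ of $U=\bigcup C_h$ is covered $m_x\ge2$ times. Put
\[
e=\sum_{x\in U}(m_x-2),\qquad \Delta=\sum_h\operatorname{rank}C_h-2\operatorname{rank}U .
\]
There are boundedly many $G$-orbits of tuples, each of size at most $v^{\operatorname{rank}U}$. So one orbit contributes $O(v^{-\Delta/2+0.32e})$.

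Order $U$ by decreasing $m_x$. Let $b$ and $b_h$ be the bases of $U$ and $C_h$ chosen greedily in this order. Then $C_h\cap b\subseteq b_h$, and $b_h$ is a heaviest basis of $C_h$ for the weights $w_x=1-2/m_x$. By $(*)$,
\[
2\operatorname{rank}U=\sum_h\sum_{x\in C_h\cap b}(1-w_x)\le\sum_h\sum_{x\in b_h}(1-w_x)\le\sum_h\operatorname{rank}C_h-\tfrac23e .
\]
Thus $\Delta\ge\frac23e$. Every orbit contributes $O(1)$, which proves (1). It contributes $o(1)$ unless $\Delta=e=0$.

Suppose that $\Delta=e=0$. Then every ordering of $U$ is allowed above, and $C_h\cap b=b_h$ always holds. Let $x\in C_h\cap C_{h'}$, where $h\ne h'$ and $|C_h|>1$. List $C_h\setminus\{x\}$ first and $x$ next. Then $x\notin b$, so $x\notin b_{h'}$. Hence $x$ is in the affine span of $(C_h\cap C_{h'})\setminus\{x\}$, and $|C_h\cap C_{h'}|\ge4$. Each point is covered exactly twice and $|C_h|\le6$, so $C_h\subseteq C_{h'}$, and by symmetry $C_h=C_{h'}$.

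The surviving tuples therefore consist of disjoint configurations, each taken twice. For $Z_x=\chi_x/\sqrt{\delta(1-\delta)}$ they give the Gaussian mixed moments in the limit. This proves (2).
\end{proof}

\begin{lemma}\label{cell}
Fix a configuration $(c_1,\dots,c_j)$ of rank $\rho$ and a $\GF(2)$-space $V_0$ of order $w$. Let
\[
Z=\sum\eta_{1,y_1}\cdots\eta_{j,y_j},
\]
summed over the $w^\rho$ tuples in $V_0^j$ that satisfy the affine relations of the configuration. Here the $\eta_{h,y}\in\{0,\pm1\}$ are independent and symmetric, and are non-zero with probability $p$. Suppose that $|\theta|\le\frac12$, $p_0\le1$ and $\theta^2w^\rho p_0^j\ge1$. Then for some $p\le p_0$ we have $0\le\Ex\,\ee(\theta Z)\le1-c_0$, where $c_0>0$ is an absolute constant.
\end{lemma}

\begin{proof}
Put $u=\sin^2\pi\theta\ge4\theta^2$ and $\mu=\Ex Z^2=w^\rho p^j$. For a small constant $c_0$, choose $p\le p_0$ with $\mu=c_0/u$.

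Four tuples contribute to $\Ex Z^4$ only if, in each coordinate, their entries are all equal or form two equal pairs. Let $I$ be the set of coordinates of the first kind, and let $\rho(I)$ be its rank. If $|I|=j$, the total contribution is $\mu$. Otherwise, extending a basis of $I$ shows that the contribution is $O(w^{2\rho-\rho(I)}p^{2j-|I|})$. By $(*)$ we have $\rho(I)\ge\rho|I|/j$, so $w^{\rho(I)}p^{|I|}\ge\mu^{|I|/j}\ge c_0^{5/6}$. Hence $\Ex Z^4-\Ex Z^2=O(c_0^{-5/6}\mu^2)$.

For an integer $z$ we have
\[
z^2u-\tfrac13z^2(z^2-1)u^2\le\sin^2\pi\theta z\le z^2u .
\]
The lower bound is Taylor's formula for the Chebyshev polynomial $T_{|z|}$ at $1$, since $|T_{|z|}''|\le z^2(z^2-1)/3$ on $[-1,1]$. Therefore $\Ex\,\ee(\theta Z)=1-2\Ex\sin^2\pi\theta Z$ lies between $1-2c_0$ and $1-2c_0+O(c_0^{7/6})$.
\end{proof}

\begin{lemma}\label{decay}
Let $\theta\in[-\frac12,\frac12]^4$, $t_i=\theta_i\sigma_i$ and $T=\max|t_i|$. Then
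\[
\Big|\Ex\,\ee\Big(\sum_{i=0}^3\theta_iX_i\Big)\Big|=O\big((1+T)^{-5}\big).
\]
\end{lemma}

\begin{proof}
We may assume that $T$ is large. Put $\kappa=10^{-3}$ and choose a type $i$ as follows. If $\max(|t_2|,|t_3|)\ge T^{\kappa^2}$, take $i\in\{2,3\}$ attaining this maximum. Otherwise take $i=1$ if $|t_1|\ge T^\kappa$, and $i=0$ if not. Write $\tau=|t_i|$, $j=j_i$ and $\rho=\rho_i$. Then $\tau\ge T^{\kappa^2}$, and $|t_{i'}|\le\tau^\kappa$ whenever $j_{i'}>j$.

\emph{Step 1: the larger configurations.} Independently of $B$, declare each point \emph{active} with probability $\alpha=\tau^{-4\kappa}$, and let $\varepsilon_x$ be the indicator of this event. Let $Q$ be the sum of the terms $\theta_{i'}\chi_C$ in which $|C|>j$ and $C$ contains an active point. Such a $C$ contributes
\[
\theta_{i'}\sum_{\emptyset\ne I\subseteq C}\ \prod_{x\in I}\chi_x\varepsilon_x\prod_{x\in C\setminus I}\chi_x(1-\varepsilon_x).
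\]
Since $\alpha\delta\ge v^{-0.64}$, Lemma \ref{mom}(1) applies to $Z_x=\chi_x\varepsilon_x/\sqrt{\alpha\delta}$ and $Z'_x=\chi_x(1-\varepsilon_x)/\sqrt\delta$. For each fixed $J$ it gives
\begin{equation}\label{Qsmall}
\|Q\|_J=O(\tau^\kappa\alpha^{1/2})=O(\tau^{-\kappa}).
\end{equation}
Put $\Gamma=\ee(\sum\theta_{i'}X_{i'}-Q)$. Its exponent has degree at most $j$ in the variables $\chi_x$ at active points.

\emph{Step 2: cells.} Let $n=\lfloor\tau^{1/200}\rfloor$. A greedy choice gives $5n$ vectors, any $30$ of them linearly independent, in a subspace $V_1$ of order $M\le\tau^{1/5}$. Write $V=V_0\oplus V_1$ and $w=v/M$. Split the vectors into $n$ groups of five. In the affine span of group $b$, choose a configuration $(c_{1,b},\dots,c_{j,b})$ of type $i$. The $b$th \emph{cell} is the union of the cosets $V_0+c_{h,b}$ for $1\le h\le j$. Put $Y_h=\bigcup_b(V_0+c_{h,b})$.

A zero-sum set of at most six of the points $c_{h,b}$ splits into zero-sum sets within the groups. Each non-empty part has at least four points, so there is only one part. Consequently, a configuration of size $j$ that meets every $Y_h$ lies in one cell and has the same relations as $(c_{1,b},\dots,c_{j,b})$. In particular it has type $i$.

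\emph{Step 3: decoupling.} Let $I$ be a set of cells, and condition on all variables except those in the cells not in $I$. In the latter cells, select each active point independently with a probability to be chosen. Condition also on the activity and selection variables, and on $\chi_x$ at all unselected points.

Apply the Cauchy--Schwarz inequality once for the selected variables in each $Y_h$. This bounds $|\Ex\Gamma|^{2^j}$ by the expectation of $\ee$ of the $j$-fold difference of the exponent, taken between two independent copies of each set of variables. By Step 2 this difference is $\theta_i\sum_{b\notin I}Z_b$. Here $Z_b$ has the form in Lemma \ref{cell}, with $\eta$ the difference of the two copies at a selected point and $0$ elsewhere.

Now average over activity and selection, using Jensen's inequality. The $\eta$ become independent, and any $p\le\alpha\delta$ can be arranged. Since
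\[
\theta_i^2w^\rho(\alpha\delta)^j\ge\tau^2M^{-5}\alpha^6\ge1,
\]
Lemma \ref{cell} applies. So the conditional expectation of $\Gamma$ has absolute value at most $(1-c_0)^{(n-|I|)/64}$.

\emph{Step 4: restoring $Q$.} Fix an integer $J\ge5\kappa^{-3}$, and expand $\ee(Q)$ by Taylor's formula with a remainder $O(|Q|^J)$. By \eqref{Qsmall} the remainder contributes $O(T^{-5})$.

For $h<J$, each monomial of $Q^h$ involves at most $6J$ cells. The orthogonal (Hoeffding) decomposition with respect to the cells gives $Q^h=\sum_{|I|\le6J}g_I$. Here $g_I$ does not depend on the cells outside $I$, and $\|g_I\|_2\le\|Q^h\|_2=O(1)$. By Step 3,
\[
|\Ex\,\Gamma Q^h|=O\big(n^{6J}(1-c_0)^{(n-6J)/64}\big)=O(T^{-5}).\qedhere
\]
\end{proof}

\begin{lemma}\label{llt}
Fix $\Lambda>0$. Let $N\in\ZZ^3$, put $x=L^{-1}(N)$ and $x_0=0$, and suppose that $|x_i|\le\Lambda\sigma_i$ for all $i$. Then, as $d\to\infty$,
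\[
\Pr\big(|B|=k,\ S(B)=N\big)=(1+o(1))\prod_{i=0}^3\frac{\exp(-x_i^2/2\sigma_i^2)}{\sqrt{2\pi}\,\sigma_i}.
\]
\end{lemma}

\begin{proof}
Let $L_0$ be the linear part of $L$. When $|B|=k$, the vector $L_0(X-x)=S(B)-N$ is integral. So the probability is the integral of $\Ex\big([|B|=k]\,\ee(\theta\cdot(X-x))\big)$ over a fundamental domain of the lattice $L_0^{\mathsf T}\ZZ^3$. As $L_0$ is unitriangular, the cube $[-\frac12,\frac12]^3$ is such a domain. Also $X_0=|B|-k$. Hence the probability equals
\[
\int_{[-1/2,1/2]^4}\Ex\,\ee\Big(\sum_{i=0}^3\theta_i(X_i-x_i)\Big)\,d\theta .
\]
Substitute $t_i=\theta_i\sigma_i$. Lemma \ref{mom}(2) gives pointwise convergence of the characteristic function, and Lemma \ref{decay} gives an integrable majorant. The result follows by dominated convergence.
\end{proof}

It remains to show that \eqref{div} forces $k$ into the range just treated.

\begin{lemma}\label{klarge}
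If $k>6$ satisfies \eqref{div} and $d$ is large, then $k\ge v^{0.37}$.
\end{lemma}

\begin{proof}
Put $P=k(k-1)(k-2)(k-3)$. The numbers $y=P/(v-3)$ and $z=y(k-4)(k-5)/(v-5)$ are positive integers, and
\[
z(P-2y)=y^2(k-4)(k-5).
\]
Since $P\equiv96k-360\pmod{(k-4)(k-5)}$, the integer $(k-4)(k-5)$ divides $2z(48k-180-y)$.

If $y=12(4k-15)$, then $4k-15$ divides $4^4P$, and hence divides $15\cdot11\cdot7\cdot3$. This bounds $k$ and $v$. Otherwise
\[
k^2=O(z(k+y))=O(k^7/v^2+k^{10}/v^3),
\]
and so $k\ge cv^{3/8}$ for an absolute constant $c>0$.
\end{proof}

We can now prove Theorem \ref{main1}. In any $6$-design the average of $S$ over the blocks is $E$. If a subgroup of $G$ is block-transitive, then $S$ is constant on the blocks. Thus $E$ is integral, which gives \eqref{div}.

Conversely, assume \eqref{div}. Then $E$ is integral, because $\gcd(15,(v-3)(v-5))$ divides $v-8$. By Lemmas \ref{klarge}, \ref{centre} and \ref{llt}, some $k$-subset $B$ has $S(B)=E$. Its $G$-orbit is a $6$-design by Lemma \ref{crit}, and is non-trivial since $|G|\le v^{d+1}<\binom vk$. This proves Theorem \ref{main1}.

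\section{The proof of Main Theorem \ref{main2}}\label{sec4}

We shall use two orbits, of lengths $|G|/R$ and $|G|$. By Lemma \ref{crit} we need
\[
S(B_1)+R\,S(B_2)=(R+1)E .
\]
The choice of $k$ will cancel the denominator $v-5$ in \eqref{mean}, and the factor $R+1$ will cancel $v-3$. The main task is to construct $B_1$, with a stabiliser of order exactly $R$ and with $S(B_1)\equiv(R+1)E\pmod R$. Lemma \ref{llt} then supplies $B_2$.

Put $a=2^{32}$, $\ell=a-5$ and $\ell'=a-3$. The number $\ell=4294967291$ is prime. Let $r\equiv3\pmod8$ be a large prime, and define
\[
n_0=\ell^2r,\qquad n=\ell'n_0,\qquad o=\text{the order of $2$ modulo $n$},\qquad m=an_0o .
\]
Let $q=2^m$, $F=\GF(q)$, $A=\GF(2)^{32}$ and $V=F\times A$. Thus $d=m+32$ and $v=aq$, and $15n$ divides $q-1$. Set
\[
k=\frac{3(v-5)}\ell=3+\frac{3a(q-1)}\ell,\qquad R=\frac{a(q-1)}{\ell'},\qquad g=\frac{q-1}{n_0}.
\]
Then $R+1=(v-3)/\ell'$, so
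\[
W:=(R+1)E=\left(\frac{\binom k4}{\ell'},\ \frac{(v-8)\binom k6}{\ell'(v-5)},\ \frac{15\binom k6}{\ell'(v-5)}\right).
\]
Implied constants may depend on $a$, but not on $r$. For a prime $p$, we write $R_p$ and $g_p$ for the $p$-parts of $R$ and $g$.

Both $\ell$ and $r$ are $3$ modulo $8$, so an odd power of $2$ is $-1$ modulo $n_0$. As $m/o$ is even, Lemma \ref{gauss}(2) applies to the classes modulo $n_0$, with $s=-\sqrt q$ and $t=(s+1)/n_0$.

Fix $K=\{0,e_1,e_2\}\subset A$, with $e_1,e_2$ independent. For $B\subseteq V$ and $x\in F$, call $B(x)=\{u:(x,u)\in B\}$ the \emph{pattern} at $x$. For $n'\in\{n_0,n\}$, we say that $B$ is \emph{cyclotomic of order $n'$} if:
\begin{enumerate}[(i)]
\item $B(0)=K$;
\item $B(x)$ is a constant pattern $\Pi_c$ on each class $F_c$ modulo $n'$;
\item each $u\in A$ lies in $B(x)$ for exactly $h:=3(q-1)/\ell$ non-zero $x$.
\end{enumerate}
Such a set has size $k$. It is invariant under multiplication of the first coordinate by the subgroup of index $n'$ in $F^*$. A configuration counted by $S(B)$ has between one and six points outside $\{0\}\times A$, and this subgroup has odd order and acts semiregularly there. So the stabiliser of the configuration has order $1$, $3$ or $5$, and
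\begin{equation}\label{semireg}
S(B)\equiv0\pmod{(q-1)/(15n')}.
\end{equation}

\begin{lemma}\label{odd}
The vector $W$ is integral. Let $B$ be cyclotomic of order $n_0$.
\begin{enumerate}[{\rm(1)}]
\item $S(B)\equiv W\pmod{R_p}$ for each prime $p\nmid30n_0$, and $S(B)\equiv W\equiv0\pmod{g_\ell g_r}$.
\item If $3$ divides $\sum_c\binom{|\Pi_c|}2$, then $S(B)\equiv W\pmod{R_3R_5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $v\equiv a\equiv1\pmod{15}$, so $\ell'(v-5)$ is prime to $30$. At each prime $p\ge7$, the identities $k/(v-5)=3/\ell$ and $k-3=3a(q-1)/\ell$ show that $W$ is a $p$-integral multiple of the integer $(q-1)/(\ell^2\ell')$. Hence $W$ is integral, and (1) follows from \eqref{semireg}.

Let $p\in\{3,5\}$. The Sylow $p$-subgroup of $F^*$ has order $R_p$ and preserves $B$. So, modulo $R_p$, we need count only configurations fixed by its subgroup of order $p$. The non-trivial orbits of that subgroup have the form $O\times\{u\}$, with sum $(0,u)$. For each $u$, exactly $h/p$ of them lie in $B$.

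Take $p=3$. There are $h$ fixed planes and $a\binom{h/3}2+h/3$ fixed configurations of type 2. A fixed configuration of type 3 has its common difference in $\{0\}\times A$, so it is $O\times\{u,u'\}$. There are $\frac g3\sum_c\binom{|\Pi_c|}2$ of these. All three numbers are divisible by $R_3$. So is $W$, since $9R_3$ divides $k(k-3)$.

Take $p=5$. The only fixed configurations are $(O\cup\{0\})\times\{u\}$ with $u\in K$. They have type 2, and there are $3h/5$ of them. On the other side, $R_5$ divides $W_1$ and $W_3$, while
\[
W_2=\frac h5\cdot\frac{a\,k(k-1)(k-2)(k-4)(k-5)(v-8)}{144\,\ell'(v-5)} .
\]
The second factor is $3$ modulo $5$, so $W_2\equiv3h/5\pmod{R_5}$.
\end{proof}

To deal with the primes $2$, $\ell$ and $r$, we alter the patterns. Let $\Pi_*,U_1,\dots,U_j$ be disjoint non-empty subsets of $A$, where $j\ge2$, and consider the $2^j$ patterns $\Pi_*\cup\bigcup_{i\in I}U_i$. A \emph{trade of order $j$} takes $2^{j-1}$ classes modulo $n_0$ that carry the patterns with $|I|\not\equiv j\pmod2$, and gives them the patterns with $|I|\equiv j\pmod2$ instead.

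A trade changes $\sum_cf(\Pi_c)$ by a $j$th finite difference of $f$. This vanishes if $f$ has degree less than $j$ in the indicator function of the pattern. In particular, trades preserve (iii).

\begin{lemma}\label{trade}
Let $B$ be cyclotomic of order $n_0$. Then $S(B)$ depends only on the multiset of patterns $\Pi_c$, and $S_2(B)$ is even. Trades have the following effects.
\begin{enumerate}[{\rm(1)}]
\item A trade of order $2$ on single points $u,u'$ increases $\sum_c\binom{|\Pi_c|}2$ by $1$. Modulo $a$, it changes $(S_1,S_2)$ by a vector $(\alpha_1,2\alpha_2)$ depending only on $u+u'$. Modulo $2$, the pair $(\alpha_1,\alpha_2)$ is $(0,1)$ if $u+u'\in\langle e_1,e_2\rangle$, and $(1,0)$ otherwise.
\item Trades of order at least $3$ preserve $\sum_c\binom{|\Pi_c|}2$, and preserve $S_1$ and $S_2$ modulo $a$. Trades of order at least $4$ also preserve $S_3$ modulo $a$. A trade of order $3$ on given single points in distinct cosets of $\langle e_1,e_2\rangle$ changes $S_3$ by a fixed odd residue modulo $a$.
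\item Let $N_i$ be the number of transversals of $U_1,\dots,U_j$ that are configurations of type $i$ in $A$. A trade of order $4$ changes $S_1$ by $gs^2N_1$. A trade of order $6$ changes $S$ by $(0,gs^4N_2,gs^3N_3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta=-3(s+1)/\ell$, an odd integer, and define $z=1_K+\beta$ on $A$. We write $*$ for convolution on $A$, and ``const'' for a quantity independent of the patterns.

Let $T_j$ be the number of ordered $j$-tuples from $B$ with sum $0$, repetitions allowed. Sorting tuples by their points of odd multiplicity gives
\begin{equation}\label{ST}
S_1=\frac{T_4}{24}+\text{const},\qquad S_2=\frac{T_6-(15k-40)T_4}{720}+\text{const}.
\end{equation}
By Lemma \ref{gauss}(2) and (iii), the Fourier transform of $1_B$ in the first coordinate, at any $\xi\in F_{-c}$, is the function $s1_{\Pi_c}+z$ on $A$. At $\xi=0$ it does not depend on the patterns. Hence
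\begin{equation}\label{Tj}
T_j=\text{const}+\frac g{s^2}\sum_c(s1_{\Pi_c}+z)^{*j}(0).
\end{equation}
Next, $S_3=\sum_{y\ne0}\binom{D(y)}3$, where $D(y)$ counts the unordered pairs in $B$ with difference $y$. For $0\ne w\in A$, let $\pi(w)$ be the total number of pairs with difference $w$ in all the $\Pi_c$. For $x\in F_c$ and $w\in A$, Lemma \ref{gauss}(2) gives
\begin{equation}\label{Dxw}
D(x,w)=\gamma(w)+\sum_{u\in\Pi_c}z(u+w)+\frac s2\,|\Pi_c\cap(\Pi_c+w)|.
\end{equation}
Here the integer $\gamma(w)$ depends on the patterns only through $\pi$, and the same is true of $D(0,w)$. These formulas show that $S(B)$ depends only on the multiset of patterns.

Trades of order at least $3$ preserve $\pi$, and (3) follows by reading off the terms of top degree. In \eqref{Tj} these have coefficient $gs^{j-2}$. In $\binom{D(x,w)}3$, each product of three disjoint pairs with difference $w$ has coefficient $s^3$.

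We now work $2$-adically, where $s$ is divisible by a very high power of $2$. In \eqref{Tj} the linear terms are constant by (iii), and the terms of degree at least $3$ are divisible by $s$. So, modulo $a$,
\begin{align*}
S_1&\equiv\text{const}+g\sum_{w\ne0}\pi(w)\,\frac{z^{*2}(w)}2,\\
S_2&\equiv\text{const}+g\sum_{w\ne0}\pi(w)\,\frac{z^{*4}(w)-(6k-16)z^{*2}(w)}{24}.
\end{align*}
Put $\epsilon=[w\in\langle e_1,e_2\rangle]$. For $w\ne0$ we have $1_K^{*2}(w)=2\epsilon$ and $1_K^{*4}(w)=20\epsilon$. Also $z^{*i}=1_K^{*i}+((3+a\beta)^i-3^i)/a$ and $k\equiv3\pmod a$. The two fractions above are therefore congruent modulo $a/8$ to
\[
\epsilon+3\beta\qquad\text{and}\qquad\tfrac23\epsilon+4\beta .
\]
This gives (1) and the assertion about $S_1$ and $S_2$ in (2).

It also shows that the parity of $S_2$ is independent of the patterns. To find this parity, use the pattern $A$ on three residue classes of $c$ modulo $\ell$, and $\emptyset$ on the others. The resulting set is invariant under the $2$-group of maps $(x,u)\mapsto(x,u+\mu x)$ with $\mu:F\to A$ linear. This group fixes no $6$-subset of it, so $S_2$ is even.

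Finally, for fixed $\pi$, formula \eqref{Dxw} shows that $S_3$ is, modulo $a$, a constant plus a sum of cubic polynomials in the patterns. A trade of order $3$ on $u_1,u_2,u_3$ changes it by $g\sum_w\prod_iz(u_i+w)$. If the $u_i$ lie in distinct cosets of $\langle e_1,e_2\rangle$, this equals $g(a\beta^3+9\beta^2)$, which is odd.
\end{proof}

A cyclotomic set of order $n_0$ has too many symmetries, so we must pass to order $n$. Identify $\ZZ_n$ with $\ZZ_{\ell^2}\times\ZZ_{\ell'}\times\ZZ_r$. A \emph{slice} consists of the classes with a given last coordinate. Its \emph{form} is the resulting assignment of patterns to $\ZZ_{\ell^2}\times\ZZ_{\ell'}$.

\begin{lemma}\label{slice}
There is a function $\Phi$ from forms to $(g_r\ZZ)^3$ with the following property. For every cyclotomic set $B$ of order $n$, the vector $S(B)$ is congruent modulo $R_r$ to the sum of $\Phi$ over the forms of its $r$ slices.
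\end{lemma}

\begin{proof}
Let $r^e$ be the $r$-part of $2^o-1$, so $e\ge1$. Since $r$ divides $m/o$ exactly once, $r^e$ is also the $r$-part of $2^{m/r}-1$, while $R_r=r^{e+1}$ and $g_r=r^e$. Let $\varphi(x)=x^{2^{m/r}}$, with fixed field $F'$, and let $\zeta\in F^*$ have order $r^{e+1}$. The group $\langle\zeta^r\rangle\times\langle\varphi\rangle$ has order $R_r$ and preserves $B$. Its subgroups of order $r$ are one group of multiplications and the $r$ groups $\zeta^i\langle\varphi\rangle\zeta^{-i}$.

A configuration with a non-trivial stabiliser is fixed pointwise by such a subgroup, because $r>6$. As $|K|=3$, a configuration counted by $S(B)$ with this property lies in exactly one of the spaces $\zeta^iF'\times A$. Thus
\[
S(B)\equiv\sum_{i=0}^{r-1}S\big(B\cap(\zeta^iF'\times A)\big)\pmod{R_r}.
\]
The index of $F'^*$ in $F^*$ is divisible by $r$, and $\ind\zeta$ is prime to $r$ and divisible by $\ell^2\ell'$. So the sets $\zeta^iF'^*$ lie one in each slice. Multiplication by $\zeta^{-i}$ shows that the $i$th term is a function $\Phi$ of the form of that slice, the same function for all $i$. It is divisible by $r^e$ because $\langle\zeta^r\rangle$ acts freely on the configurations counted.
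\end{proof}

\begin{lemma}\label{B1}
For large $r$ there is a cyclotomic set $B_1$ of order $n$ with $S(B_1)\equiv W\pmod R$ and $|G_{B_1}|=R$.
\end{lemma}

\begin{proof}
\emph{Step 1: the initial patterns.} Fix a subspace $A_0<A$ of order $2^{27}$, a $10$-subset $\Pi_*\subset A_0$, and a point $u_*\notin\Pi_*$. All trades will use this $\Pi_*$, with sets $U_i$ that are points outside $A_0$ or cosets of $A_0$ other than $A_0$ itself. Their patterns have size less than $a/5$.

Fix also a set $\Sigma\supset\Pi_*$ with $a/5<|\Sigma|<a/3$ and with trivial stabiliser in $\AGL(32,2)$. Adding each point to $\Pi_*$ with probability $1/4$ produces such a set with positive probability. Indeed, there are fewer than $2^{1056}$ non-identity affine maps, and each moves at least $a/2$ points.

There are $\ell r$ classes $c\in\ZZ_{n_0}$ in each residue class modulo $\ell$. Assign patterns according to this residue.
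\begin{itemize}
\item The residues $3,\dots,\ell-1$ receive the parts of a partition of $A$ into $\ell-4$ singletons and one $9$-set, one part for each residue.
\item The residue $2$ receives $A$.
\item The residue $0$ receives a list of $\ell r$ patterns, and the residue $1$ receives their complements.
\end{itemize}
The list contains $\Sigma$ once, and enough patterns for the trades and reserved slices described below. Its remaining members equal $\Pi_*$. Condition (iii) holds. We shall trade only in residue $0$, so the pattern will always determine $c$ modulo $\ell$.

\emph{Step 2: two forms.} Let $\mathcal F$ be the following form. In residue $0$, the pattern is $\Pi_*\cup\{u_*\}$ where the $\ZZ_{\ell^2}$-coordinate is $0$, and $\Pi_*$ elsewhere. In residue $1$ it is $A\setminus\Pi_*$, and in the other residues it is as in Step 1. Obtain $\mathcal F'$ from $\mathcal F$ by moving $u_*$ from the pattern at $(0,y)$ to the pattern at $(\ell,y)$, for each $y\in\{0,1,3\}\subset\ZZ_{\ell'}$. Switching a slice from $\mathcal F$ to $\mathcal F'$ preserves (iii).

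Put $M=15a\ell^2$ and $J=720M$. By Ramsey's theorem there is a constant $J'$, independent of $r$, with this property: if the subsets of size at most $6$ of a $J'$-set are coloured by $\ZZ_M^3$, then there is a $J$-subset within which the colour depends only on the size. We reserve the patterns needed for $J'$ slices of form $\mathcal F$. Choose $W'\in\ZZ^3$ with
\[
W'\equiv W\pmod{R/R_r},\qquad W'\equiv W-J\big(\Phi(\mathcal F')-\Phi(\mathcal F)\big)\pmod{R_r}.
\]

\emph{Step 3: reaching $W'$.} Perform the following trades in order. By Lemma \ref{trade}, none undoes what has already been achieved.
\begin{enumerate}[(a)]
\item At most two trades of order $2$ make $\sum_c\binom{|\Pi_c|}2$ divisible by $3$.
\item Both $S_2$ and $W_2$ are even. So trades of order $2$ of the two kinds, each used a multiple of three times, make $(S_1,S_2)\equiv(W_1,W_2)\pmod a$.
\item Trades of order $3$ make $S_3\equiv W_3\pmod a$.
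\item Trades of order $4$ make $S_1\equiv W'_1\pmod{R_\ell R_r}$. Trades of order $6$ then do the same for $S_2$ and $S_3$.
\end{enumerate}
Only $O(1)$ trades are needed in (a)--(c). For (d), note that $S\equiv W'\pmod{g_\ell g_r}$ already holds, that $R_\ell R_r=g_\ell g_rn_0$, and that $s$ is a unit modulo $n_0$. It therefore suffices to realise an arbitrary residue modulo $n_0$ as a sum of values $N_i$, for each $i\in\{1,2,3\}$.

Single points forming a configuration of type $i$ give $N_i=1$. Cosets of $A_0$ forming one in $A/A_0$ give $N_i=2^{27\rho_i}\ge2^{81}$. In both cases, a trade of type 2 has $N_3=0$ and a trade of type 3 has $N_2=0$. For each $i$ we thus need at most $n_0/2^{81}$ trades on cosets and $O(1)$ trades on points. A supply of $96n_0/2^{81}+O(1)$ patterns covers every possibility. This is much less than $\ell r=n_0/\ell$, so it can be put in the list in advance.

Now rearrange the patterns within the residues $0$ and $1$, which does not affect $S$. Put $\Sigma$ at $c=0$, put $A\setminus\Sigma$ at $c=1$, and give $J'$ other slices the form $\mathcal F$. By Lemma \ref{odd}, the resulting set $B$ satisfies $S(B)\equiv W'\pmod R$.

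\emph{Step 4: switching.} Give each reserved slice a $0$--$1$ variable recording whether it is switched to $\mathcal F'$. By \eqref{semireg}, $15nS/(q-1)$ is an integer-valued function of these variables. It has degree at most $6$, since a configuration meets at most six slices. So it is a multilinear polynomial with coefficients in $\ZZ^3$.

Colour each set of at most six slices by its coefficient modulo $M$, and switch the $J$ slices provided by Ramsey's theorem. Call the result $B_1$. As $M$ divides $\binom Ji$ for $1\le i\le6$, the vector $S$ changes by a multiple of $M(q-1)/(15n)=R/r$. By Lemma \ref{slice}, it changes by $J(\Phi(\mathcal F')-\Phi(\mathcal F))$ modulo $R_r$. Hence $S(B_1)\equiv W\pmod R$.

\emph{Step 5: the stabiliser.} Let $H$ be the group of maps $(x,u)\mapsto(\gamma x^{2^e},u)$ with $n\mid\ind\gamma$ and $o\mid e$. It preserves $B_1$ and has order $\frac{q-1}n\cdot\frac mo=R$. We show that any $\omega\in G_{B_1}$ lies in $H$.

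Since $n\le d$, Lemma \ref{gauss}(1) and (iii) give, for the set $B_1$,
\begin{equation}\label{Dgen}
D(x,w)=\frac{k^2}{2v}+O(d^2\sqrt v)\qquad(x\ne0).
\end{equation}
This is less than $(q-1)/2$. The patterns equal to $A$ give $D(0,w)>(q-1)/2$ for $w\ne0$. So the linear part of $\omega$ preserves $\{0\}\times A$, and
\[
\omega(x,u)=(fx+x_0,\ \nu u+\mu x),
\]
with $f$ and $\mu$ linear and $\nu\in\AGL(32,2)$.

Only $x=0$ has a pattern of size $3$, so $x_0=0$. Only $\Sigma$ has size $|\Sigma|$, so $\nu\Sigma+\mu x=\Sigma$ for all $x$ in the class $0$ modulo $n_0$. By the choice of $\Sigma$, the map $u\mapsto\nu u+\mu x$ is then the identity, so $\mu$ is constant on this class. By Lemma \ref{gauss}(1), the class lies in no affine hyperplane. Hence $\mu=0$ and $\nu=1$.

Thus $B_1(fx)=B_1(x)$ for all $x$, and so $f$ preserves $\ind x$ modulo $\ell$. By Lemma \ref{mcc}, $fx=\gamma x^{2^e}$. This acts on $\ZZ_n$ by $c\mapsto2^ec+\ind\gamma$. The patterns $\Sigma$ and $A\setminus\Sigma$ force it to fix $0$ and $1$ modulo $n_0$, so it is trivial modulo $n_0$. A switched slice then forces it to preserve $\{0,1,3\}\subset\ZZ_{\ell'}$. The images $y_0,y_1,y_3\in\{0,1,3\}$ of these points satisfy $y_3-y_0\equiv3(y_1-y_0)\pmod{\ell'}$, so all three are fixed. The action is therefore trivial modulo $n$, and $\omega\in H$.
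\end{proof}

\begin{lemma}\label{bound}
The set $B_1$ satisfies $X_1=O(v^2d^4)$, $X_2=O(v^3d^6)$ and $X_3=O(v^3)$.
\end{lemma}

\begin{proof}
By Lemma \ref{gauss}(1) and (iii), every Fourier coefficient of the function $x\mapsto\chi_x$ on $V$ is $O(d\sqrt v)$. So the sum of $\chi_{x_1}\cdots\chi_{x_j}$ over all zero-sum $j$-tuples is $O(v^{j/2}d^j)$.

Remove the tuples with repetitions by inclusion--exclusion. For $j=4$ they contribute $O(v^2)$. For $j=6$, imposing one equality gives $\sum_x\chi_x^2$ times the sum for $j=4$, and imposing more leaves $O(v^3)$ tuples. This bounds $X_1$ and $X_2$.

For $y\ne0$, let $p_i(y)$ be the $i$th power sum of the products $\chi_x\chi_{x+y}$ over the $v/2$ pairs with difference $y$. Then
\[
X_3=\tfrac16\sum_{y\ne0}\big(p_1^3-3p_1p_2+2p_3\big),
\]
and $|p_i|\le v$. Moreover $p_1(y)=D(y)-k^2/(2v)$, which by \eqref{Dgen} is $O(d^2\sqrt v)$ for all but at most $a$ values of $y$. This bounds $X_3$.
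\end{proof}

We can now finish the proof. By Lemma \ref{B1}, the vector
\[
N=\frac{W-S(B_1)}R=E-\frac{S(B_1)-E}R
\]
is integral, and $L^{-1}(N)=\bar x-(X(B_1)-\bar x)/R$. Here $R\asymp v$, and $\delta$ tends to $3/\ell$. So $\sigma_0,\sigma_1,\sigma_2,\sigma_3$ have orders $v^{1/2},v^{3/2},v^{5/2},v^2$. By Lemmas \ref{centre} and \ref{bound}, the $i$th coordinate of $L^{-1}(N)$ is $O(\sigma_i)$. Lemma \ref{llt} now shows that the random set of Section \ref{sec3} has $|B|=k$ and $S(B)=N$ with probability at least $v^{-7}$, once $r$ is large.

A non-identity element of $G$ moves at least $v/2$ points, and so gives at least $v/6$ disjoint pairs consisting of a point and its image. The probability that $G_B\ne1$ is therefore at most $v^{d+1}(1-2\delta(1-\delta))^{v/6}$, which is less than $v^{-7}$. Hence there is a $k$-subset $B_2$ with $S(B_2)=N$ and $G_{B_2}=1$.

The sets $B_1$ and $B_2$ lie in different $G$-orbits, and
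\[
\frac{S(B_1)-E}{|G_{B_1}|}+\frac{S(B_2)-E}{|G_{B_2}|}=0 .
\]
By Lemma \ref{crit}, the union of their orbits is a $6$-design. It has fewer than $2|G|<\binom vk$ blocks, so it is non-trivial. There are infinitely many primes $r\equiv3\pmod8$, and $d\to\infty$ with $r$. This proves Theorem \ref{main2}.

\end{document}
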